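# Carlson's theorem for variable words and Gowers' theorem are provable in $\mathsf{ACA}_0^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bompard, Liu and Patey proved in $\mathsf{ACA}_0^+$ the case of Carlson's theorem in which only constant located words are coloured. We prove in the same system the full theorem, in which variable words are also coloured, in every finite dimension and for growing alphabets. This lowers the best known upper bound for the one-dimensional Ordered Variable Word theorem from $\Pi^1_1\text{-}\mathsf{CA}_0$ to $\mathsf{ACA}_0^+$. The same argument proves Gowers' $\mathrm{FIN}_k$ theorem in $\mathsf{ACA}_0^+$ for each $k$. We deduce that the versions of both theorems for open sets of block sequences are equivalent to $\mathsf{ATR}_0$.

## 1. Introduction

### Previous results

The system $\mathsf{ACA}_0^+$ is $\mathsf{ACA}_0$ together with the existence of the $\omega$-jump of every set. Blass, Hirst and Simpson [3] proved Hindman's theorem and its iterated form in $\mathsf{ACA}_0^+$, and Towsner [17] simplified the proof. This is still the best known upper bound for Hindman's theorem; see [15] for recent progress.

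Bompard, Liu and Patey [5] extended the bound to Carlson's theorem [6] for colourings of *constant* located words over a finite alphabet, including the iterated form. They asked for the strength of Carlson's stronger theorem on colourings of *variable* words.

Le Houérou and Patey [13, §§2.2 and 7] reported in July 2026 that the only known proofs of the stronger theorem use ultrafilters or topological dynamics [6, 8]. They also reported that the best known upper bound for its consequence $\mathsf{OVW}^1$ is $\Pi^1_1\text{-}\mathsf{CA}_0$ (Liu, unpublished). The zero-dimensional statement $\mathsf{OVW}^0$ and the unordered Carlson–Simpson lemmas are provable in $\mathsf{ACA}_0$ [1, 14].

For Gowers' $\mathrm{FIN}_k$ theorem [10], Kreuzer [12] showed that the statement for all $k$ is not provable in $\mathsf{ACA}_0$, and left the upper bound open. An ultrafilter-free proof is given in [11].

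### Definitions

A *word* is a finite partial function from $\mathbb N$ to an alphabet. Thus all words are located, and the empty word $\emptyset$ is allowed. Write $u<v$ if every element of $\operatorname{dom}u$ is below every element of $\operatorname{dom}v$. In that case $uv$ denotes $u\cup v$. Put $\min w=\min\operatorname{dom}w$.

We treat two settings together. In each, nonempty words have a *level* in $\{1,\dots,k\}$, and there are finite sets of *substitutions* $\Phi_0\subseteq\Phi_1\subseteq\cdots$.

* **Carlson setting.** Fix nonempty finite sets $A_0\subseteq A_1\subseteq\cdots$. The letters are their elements and a variable $\star$. Here $k=2$: constant words have level 1, and words containing $\star$ have level 2. The map $\varphi_a(w)=w[a]$ replaces $\star$ by $a$, and $\Phi_n=\{\mathrm{id}\}\cup\{\varphi_a:a\in A_n\}$.
* **Gowers setting.** The letters are $1,\dots,k$, and the level of a word is its largest letter. The map $T$ deletes the positions carrying $1$ and lowers the other letters by one. Here $\Phi_n=\{T^i:0\le i<k\}$ for all $n$.

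A *block sequence* is a sequence $B=(b_0<b_1<\cdots)$ of words of level $k$. Its *span* $[B]$ consists of the words
$$\psi_0(b_{n_0})\cdots\psi_r(b_{n_r}),\qquad r\ge0,\quad n_0<\dots<n_r,\quad \psi_i\in\Phi_{n_i}.$$
Let $[B]_j$ be the set of words of level $j$ in $[B]$. Write $C\le B$ if $C$ is a block sequence with all its terms in $[B]_k$.

### New results

In Theorems 1 and 2, $k$ is a fixed standard integer, and either setting is allowed.

**Theorem 1.** $\mathsf{ACA}_0^+$ proves the following. For every block sequence $B$ and every sequence $(f_i)_{i\in\mathbb N}$ of finite colourings of words, there is $C\le B$ such that, for each $i$ and each level $j$, the colouring $f_i$ is constant on $\{w\in[C]_j:\min w\ge n\}$ for some $n$.

The solution can be taken arithmetical in the $(\omega\cdot k)$-th jump of the instance. With the full induction scheme added, $\mathsf{ACA}_0^+$ proves the Gowers case for all $k$ at once.

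For a single colouring, dropping finitely many terms of $C$ makes every $[C]_j$ monochromatic. The main theorem of [5] is the conclusion for $j=1$ in the Carlson setting with a constant sequence $(A_n)$. The conclusion for $j=2$ is Carlson's theorem for located variable words.

An *ordered $n$-variable word* over a nonempty finite alphabet $A$ is a finite string over $A\cup\{x_0,\dots,x_{n-1}\}$ in which every variable occurs, and all occurrences of $x_i$ precede all occurrences of $x_{i+1}$. Infinite ordered $\omega$-variable words $W$ are defined likewise. The string $W[u]$ is obtained by cutting $W$ before the first $x_{|u|}$ and replacing each $x_i$ by $u(i)$. The statement $\mathsf{OVW}^n$ says that for every finite colouring of the ordered $n$-variable words there is $W$ such that all $W[u]$, for $u$ an ordered $n$-variable word, have the same colour.

**Theorem 2.** For all standard $d\ge1$ and $n\ge0$, $\mathsf{ACA}_0^+$ proves:

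(a) For every $B$ and every finite colouring of the tuples $w_1<\dots<w_d$ from $[B]_k$, there is $C\le B$ such that all such tuples from $[C]_k$ have the same colour.

(b) $\mathsf{OVW}^n$.

An *open set* of block sequences is coded by a set $S$ of finite block sequences. It consists of the block sequences with an initial segment in $S$.

**Theorem 3.** Over $\mathsf{RCA}_0$, the following is equivalent to $\mathsf{ATR}_0$: for every open set $O$ and every $B$, there is $C\le B$ such that either all $C'\le C$ belong to $O$, or none does. This holds in the Carlson setting, in each Gowers setting, and for the Gowers statement quantified over all $k$.

Theorem 1 implies Hindman's theorem: colour a word of level $k$ according to the set of positions of $\star$, respectively of $k$. So weakening the system in Theorem 1 would improve the best bound for Hindman's theorem itself. We do not decide whether Hindman's theorem is provable in $\mathsf{ACA}_0$.

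### Method

As in [8, 9], we look for a recurrent point proximal to a given point. We obtain proximality by a dynamical form of Towsner's dichotomy [17]: either there are finitely many witnesses of proximality, or a colour can be eliminated.

With variable words, eliminating a colour requires a counterexample to proximality that is recurrent under all substitutions simultaneously. An arbitrary counterexample need not be. We therefore treat the levels in increasing order. Once the lower levels fix the given point, the closed set of counterexamples is invariant under those levels (Lemma 8). This invariance lets us move any minimal counterexample to one with the required recurrence (Lemma 5).

Sections 2–4 take place in $\mathsf{ACA}_0$. No finite Ramsey theorem is used.

## 2. Spans and limit sets

The *rank* of a substitution $\varphi$ is the level of $\varphi(b)$ for $b$ of level $k$. A word $w\in[B]$ *uses* $b_n$ if their domains meet. Let $V_n(B)$ be the finite set consisting of $\emptyset$ and the words of $[B]$ that use only blocks of index at most $n$. Put $V_{-1}(B)=\{\emptyset\}$.

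All substitution instances of $b_n$ have a position in common, and substitutions respect products. This gives the first two of the following facts.

**(S1)** If $u<v$ are in $[B]$, every block used by $u$ precedes every block used by $v$. Hence $uv\in[B]$, and its level is the larger of the two levels.

**(S2)** If $g\in[B]_k$ uses only blocks of index at least $n$, and $\varphi\in\Phi_n$, then $\varphi(g)\in[B]$. If $C\le B$, then $c_n$ uses only blocks of index at least $n$, so $[C]\subseteq[B]$. Thus $\le$ is transitive. Every subsequence of $B$ is $\le B$.

**(S3)** For $h\in[B]_j$ there is $\tilde h\in[B]$, using the same blocks, with $\varphi(\tilde h)=h$ for every $\varphi$ of rank $j$.

For (S3), take $\tilde h=h$ in the Carlson setting. In the Gowers setting, lower every exponent of $T$ in the expression for $h$ by $k-j$.

A set of words is *cofinal* if it contains words with arbitrarily large minimum. *Almost all* words means all words with sufficiently large minimum.

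Let $\Omega$ be the Cantor space of functions $x(i,u)\in\{0,1\}$, where $i\in\mathbb N$ and $u$ is a word. Fix an enumeration of the coordinates, and write $x\equiv_\ell x'$ for agreement on the first $\ell$ of them. Put $\emptyset x=x$, and for nonempty $w$ put
$$(wx)(i,u)=\begin{cases}x(i,uw)&\text{if }u<w,\\0&\text{otherwise.}\end{cases}$$
Each map $x\mapsto wx$ is uniformly continuous, and $v(wx)=(vw)x$ whenever $v<w$. The rest of this section applies to any action with these two properties on a finite power of $\Omega$.

Define the *limit set*
$$X^B_j(z)=\{z':\text{ for every }\ell,\text{ cofinally many }w\in[B]_j\text{ satisfy }wz\equiv_\ell z'\}.$$
We omit $B$ when it is fixed. This is the set of paths of a tree arithmetical in the data. If $C\le B$, then $X_j^C(z)\subseteq X_j^B(z)$. We also have:

**(L1)** $X_j(z)$ is nonempty. A clopen set contains $X_j(z)$ if and only if it contains $wz$ for almost all $w\in[B]_j$.

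**(L2)** If $z'\in X_i(z)$, then $X_j(z')\subseteq X_{\max(i,j)}(z)$.

**(L3)** For a product action, the projection of $X_j(z,z')$ to the first factor is $X_j(z)$.

Facts (L1) and (L3) follow from sequential compactness, which is available in $\mathsf{ACA}_0$. For (L2), suppose $w\in[B]_j$ and $wz'\equiv_\ell z''$. By continuity there is $u\in[B]_i$ with $u>w$ and $wuz\equiv_\ell z''$. Now apply (S1).

Call $z$ *$j$-minimal* if $z\in X_j(z')$ for every $z'\in X_j(z)$. The next lemma adapts the arithmetical construction of minimal subsystems; compare [3, 7].

**Lemma 4.**

(a) Every set $X_j(y)$ contains a $j$-minimal point.

(b) If $z$ is $j$-minimal, then $z\in X_j(z)$. Moreover, for $i\le j$, every point of $X_i(z)$ belongs to $X_j(z)$ and is $j$-minimal.

*Proof.* (a) Call $P$ invariant if $X_j(z)\subseteq P$ for all $z\in P$. By (L2), $X_j(y)$ is invariant. Enumerate as $E_0,E_1,\dots$ the closed sets
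$$E(U,n)=\{z: wz\notin U\text{ for all }w\in[B]_j\text{ with }\min w\ge n\},$$
where $U$ is clopen. They are invariant, by the argument for (L2).

Put $P_0=X_j(y)$. Put $P_{s+1}=P_s\cap E_s$ if this is nonempty, and $P_{s+1}=P_s$ otherwise. By König's lemma, nonemptiness of these finite intersections is uniformly arithmetical, so the recursion is available in $\mathsf{ACA}_0$. The set $P=\bigcap_sP_s$ is nonempty and invariant. It is contained in every $E_s$ that it meets.

Choose $z_1\in P$ and $z\in X_j(z_1)$. Suppose $z'\in X_j(z)$ but $z\notin X_j(z')$. Then $z'\in E(U,n)$ for some $n$ and some $U\ni z$. Since $z'\in P$, also $z_1\in E(U,n)$. This contradicts $z\in X_j(z_1)$. So $z$ is $j$-minimal.

(b) Let $z'\in X_j(z)$. Then $z\in X_j(z')$, and (L2) gives $X_j(z')=X_j(z)$. Thus $z\in X_j(z)$, and all points of $X_j(z)$ have this same limit set. They are therefore $j$-minimal. Finally, $z\in X_j(z)$ and (L2) give $X_i(z)\subseteq X_j(z)$ for $i\le j$. ∎

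## 3. Simultaneous recurrence

Fix $B$ and a level $j$. For $H\subseteq[B]_k$, put
$$\widehat H=\{vh: h\in H,\ v\in[B]\cup\{\emptyset\},\ v<h\}.$$
Call $z\in\Omega$ *strongly recurrent* (for $B$ and $j$) if the following holds for every cofinal $H\subseteq[B]_k$ and every finite set $\Psi$ of substitutions of rank at most $j$.

> $R(\Psi)$: for every $\ell$, cofinally many $g\in\widehat H$ satisfy $\varphi(g)z\equiv_\ell z$ for all $\varphi\in\Psi$.

**Lemma 5.** If $z_0$ is $j$-minimal, there is a strongly recurrent $z$ such that $z=z_0$ or $z\in X_i(z_0)$ for some $i<j$.

*Proof in the Carlson setting.* If $j=1$, let $z=z_0$. If $j=2$, choose a 1-minimal $z\in X_1(z_0)$. By Lemma 4, in both cases $z$ is 1-minimal and $j$-minimal.

Fix a cofinal $H$. We add letters one at a time, by the colour-focusing argument familiar from topological proofs of van der Waerden's theorem, such as [4]. The statement $R(\Psi)$ is arithmetical, so this induction is available.

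For $j=1$ we start from $R(\emptyset)$, which is trivial. For $j=2$ we start from $R(\{\mathrm{id}\})$. To prove it, take $h_0<h_1<\cdots$ in $H$ such that $h_nz$ converges to some $z'\in X_2(z)$. By minimality, cofinally many $v\in[B]_2$ satisfy $vz'\equiv_\ell z$. For each of them, $vh_nz\equiv_\ell z$ for large $n$.

Now assume $R(\Psi)$, and let $a$ be a constant letter. We prove $R(\Psi\cup\{\varphi_a\})$. Fix $\ell$ and a lower bound $n$. By 1-minimality, for each $z'\in X_1(z)$ there is $r\in[B]_1$ with $\min r\ge n$ and $rz'\equiv_\ell z$. By compactness, a finite set $F$ of such words $r$ suffices. By (L1),
$$\text{for almost all }u\in[B]_1\text{ there is }r\in F\text{ with }ruz\equiv_\ell z.\tag{1}$$

Choose $g_0<\dots<g_{|F|}$ in $\widehat H$ successively. Take them above all words in $F$, beyond the bound in (1), and so far out that $g_t[a]\in[B]_1$. By $R(\Psi)$ and continuity we can also require
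$$rv\varphi(g_t)z\equiv_\ell rvz\tag{2}$$
for all $r\in F$, all $\varphi\in\Psi$, and the finitely many words $v=\chi_0(g_0)\cdots\chi_{t-1}(g_{t-1})$ with $\chi_s\in\Psi\cup\{\varphi_a\}$.

Put $u_t=g_0[a]\cdots g_t[a]$. By (1) and the pigeonhole principle, there are $s<t$ and a single $r\in F$ with $ru_sz\equiv_\ell ru_tz\equiv_\ell z$. Let
$$g=r\,u_s\,g_{s+1}\cdots g_t.$$
Then $g\in\widehat H$, $\min g\ge n$, and $g[a]z=ru_tz\equiv_\ell z$. For $\varphi\in\Psi$, we use (2) to remove factors from the right:
$$\varphi(g)z=ru_s\varphi(g_{s+1})\cdots\varphi(g_t)z\equiv_\ell ru_sz\equiv_\ell z.$$
This completes the induction. ∎

*Proof in the Gowers setting.* Let words act on $\Omega^m$ by
$$w(t_0,\dots,t_{m-1})=\bigl(wt_0,\ T(w)t_1,\ \dots,\ T^{m-1}(w)t_{m-1}\bigr).$$
We shall find a $j$-minimal point on the diagonal of $\Omega^j$.

We first construct $s_0,\dots,s_j\in\Omega$ such that, for $1\le m\le j$,
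$$(s_1,\dots,s_m)\text{ is }j\text{-minimal and belongs to }X_j(s_0,\dots,s_{m-1}).\tag{3}$$
For $m=1$ take $s_0=s_1=z_0$. Suppose (3) holds for some $m<j$, and write $\mathbf a=(s_1,\dots,s_m)$. By (L3), there is $d$ with $(\mathbf a,d)\in X_j(s_0,\dots,s_m)$. Choose a $j$-minimal $(\mathbf a',d')\in X_j(\mathbf a,d)$. Since $\mathbf a$ is $j$-minimal and $\mathbf a'\in X_j(\mathbf a)$, we have $\mathbf a\in X_j(\mathbf a')$. By (L3) again, there is $s_{m+1}$ with $(\mathbf a,s_{m+1})\in X_j(\mathbf a',d')$. Lemma 4(b) and (L2) give (3) for $m+1$.

Put $z=s_j$, and put $s_i=z$ for $i>j$. By (3) with $m=j$, there are $w_0<w_1<\cdots$ in $[B]_j$ with
$$T^i(w_n)s_i\longrightarrow s_{i+1}\qquad(n\to\infty)\tag{4}$$
for every $i<j$. This also holds for $i\ge j$, since then $T^i(w_n)=\emptyset$.

Let $\mathbf s^m=(s_m,\dots,s_{m+j-1})$. For $1\le m<j$, the word $T^m(w_n)$ belongs to $[B]_{j-m}$, and (4) gives $T^m(w_n)\mathbf s^m\to\mathbf s^{m+1}$. Hence
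$$\mathbf s^{m+1}\in X_{j-m}(\mathbf s^m).$$
Since $\mathbf s^1$ is $j$-minimal, Lemma 4(b) shows successively that $\mathbf s^2,\dots,\mathbf s^j$ are $j$-minimal. Note that $\mathbf s^j=(z,\dots,z)$. If $j=1$, then $z=z_0$. Otherwise, taking first coordinates and using (L2) gives $z\in X_{j-1}(z_0)$.

Now fix a cofinal $H\subseteq[B]_k$ and $\ell$. Take $h_0<h_1<\cdots$ in $H$ such that $T^{k-j}(h_n)\mathbf s^j$ converges to some $\mathbf d\in X_j(\mathbf s^j)$. By minimality, for cofinally many $u\in[B]_j$, every coordinate of $u\mathbf d$ is $\equiv_\ell z$. For such a $u$ and large $n$, the word $g=\tilde uh_n$ lies in $\widehat H$ and satisfies
$$T^{k-j+i}(g)z\equiv_\ell z\qquad(0\le i<j).$$
These are all the substitutions of rank at most $j$. ∎

## 4. The dichotomy

Fix a level $j$ and a point $y\in\Omega$. Call $B$ *sparse* if
$$vuy\equiv_n vy$$
whenever $n\ge0$, $v\in V_n(B)$, and $u\in[B]$ is a word of level less than $j$ with $u>b_n$. For $j=1$ the condition is vacuous.

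If $X_i^B(y)=\{y\}$ for all $i<j$, then $B$ has a sparse subsequence. Indeed, once the first $n+1$ terms are chosen, there are only finitely many $v$ to consider. By (L1) and continuity it suffices to take the next term far enough out.

Conversely, if $B$ is sparse, then $X_i^B(y)=\{y\}$ for $i<j$, as is seen by taking $v=\emptyset$. By (S1) and (S2), sparseness passes to every $C\le B$.

Every $w\in[C]_j$ can be written $w=v\varphi(c_n)u$, where $\varphi(c_n)$ is its last factor of level $j$. Here $v\in V_{n-1}(C)$, the substitution $\varphi\in\Phi_n$ has rank $j$, and $u$ is empty or has level less than $j$. If $C$ is sparse, then
$$wy\equiv_n v\varphi(c_n)y.\tag{5}$$
Also $n\to\infty$ as $\min w\to\infty$.

Call $z$ *$B$-proximal* if, for every $\ell$, cofinally many $w\in[B]_j$ satisfy $wy\equiv_\ell wz$.

**Lemma 6.** Let $B$ be sparse, and let $z$ be strongly recurrent for $B$ and $j$.

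(a) There is $C\le B$ with $X_j^C(z)=\{z\}$.

(b) If $z$ is also $B$-proximal, there is $C\le B$ with $X_j^C(y)=\{z\}$.

*Proof.* (a) Take any cofinal $H\subseteq[B]_k$. By strong recurrence and continuity, choose $c_0<c_1<\cdots$ in $\widehat H$ so that
$$v\varphi(c_n)z\equiv_n vz$$
for all $v\in V_{n-1}(C)$ and all $\varphi\in\Phi_n$ of rank at most $j$. Removing factors from the right gives
$$wz\equiv_p z\quad\text{if }w\in[C]\text{ has level at most }j\text{ and its first block is }c_p.\tag{6}$$
This proves (a).

(b) By proximality and uniform continuity, choose for each $m$ a word $h_m\in[B]_j$ with $h_m>b_m$ and
$$vh_my\equiv_m vh_mz\qquad\text{for all }v\in V_m(B).$$
Perform the construction in (a) with $H=\{b_m\tilde h_m:m\in\mathbb N\}$.

Let $w=v\varphi(c_n)u\in[C]_j$ be as in (5), with first block $c_p$. The word $c_n$ ends with $b_m\tilde h_m$ for some $m\ge n$. By (S1)–(S3), $v\varphi(c_n)=v'h_m$ for some $v'\in V_m(B)$. By (5), the choice of $h_m$, and (6),
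$$wy\equiv_n v\varphi(c_n)y\equiv_n v\varphi(c_n)z\equiv_p z.$$
Since $p\le n$ and $p\to\infty$ as $\min w\to\infty$, we get $X_j^C(y)=\{z\}$. ∎

**Lemma 7.** If $B$ is sparse and $z\in X_j^B(y)$, there is $C\le B$ with $X_j^C(y)\subseteq X_j^B(z)$.

*Proof.* For each $m$, choose $h_m\in[B]_j$ with $h_m>b_m$ and $vh_my\equiv_m vz$ for all $v\in V_m(B)$. Let $C$ be a block sequence with terms of the form $c_n=b_{m_n}\tilde h_{m_n}$. Then $m_n\ge n$.

For $w\in[C]_j$ as in (5), put $w'=v\varphi(b_{m_n})$. Then $w'\in[B]_j\cap V_{m_n}(B)$ and $\min w'=\min w$. Moreover,
$$wy\equiv_n w'h_{m_n}y\equiv_n w'z.$$
Hence every point of $X_j^C(y)$ lies in $X_j^B(z)$. ∎

Let $N_\ell(B)$ be the number of $\equiv_\ell$-classes that meet $X_j^B(y)$.

**Lemma 8.** Let $B$ be sparse and let $\ell,m\in\mathbb N$. There is $C\le B$ for which one of the following holds.

(i) $N_\ell(C)<N_\ell(B)$.

(ii) There is a finite set $F\subseteq[B]_j$ of words above $b_m$ such that every $z\in X_j^C(y)$ satisfies $wy\equiv_\ell wz$ for some $w\in F$.

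*Proof.* Consider the closed set
$$D=\{z: wy\not\equiv_\ell wz\text{ for all }w\in[B]_j\text{ with }w>b_m\}.$$
The key observation is that $D$ is invariant under the lower levels:
$$z\in D\text{ and }i<j\quad\Longrightarrow\quad X_i^B(z)\subseteq D.\tag{7}$$
Indeed, suppose $z'\in X_i^B(z)$ and $w$ witnesses $z'\notin D$. Cofinally many $u\in[B]_i$ satisfy $wuz\equiv_\ell wz'$. Since $X_i^B(y)=\{y\}$, almost all $u\in[B]_i$ satisfy $wuy\equiv_\ell wy$. For $u>w$ with both properties, the word $wu\in[B]_j$ witnesses $z\notin D$. This proves (7).

Choose a $j$-minimal $z_1\in X_j^B(y)$, and put $M=X_j^B(z_1)$. By (L2), $M\subseteq X_j^B(y)$.

*Case 1: $M\cap D=\emptyset$.* The clopen sets $\{z:wy\equiv_\ell wz\}$, for $w\in[B]_j$ above $b_m$, cover $M$. Finitely many of them suffice. Lemma 7 gives $C\le B$ with $X_j^C(y)\subseteq M$. So (ii) holds.

*Case 2: there is $z_0\in M\cap D$.* By Lemma 4(b), $z_0$ is $j$-minimal. Let $z$ be the strongly recurrent point given by Lemma 5. Then $z\in D$ by (7), and $z\in M$ by Lemma 4(b).

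By Lemma 6(a), take $C\le B$ with $X_j^C(z)=\{z\}$. For almost all $w\in[C]_j$ we have $wz\equiv_\ell z$ and $wy\not\equiv_\ell wz$. So $X_j^C(y)$ misses the $\equiv_\ell$-class of $z$. But $X_j^B(y)$ contains both $z$ and $X_j^C(y)$. So (i) holds. ∎

By (L1), both alternatives are arithmetical conditions on $B$, $C$ and $y$.

## 5. Proof of Theorem 1

We use the standard fact that, provably in $\mathsf{ACA}_0^+$, every set $Z$ belongs to a countable coded $\omega$-model of $\mathsf{ACA}_0$. One takes the sets computable from some $Z^{(n)}$. This model has a code arithmetical in $Z^{(\omega)}$. In the Carlson setting, the sequence $(A_n)$ is always included among the parameters.

**Proposition 9** ($\mathsf{ACA}_0^+$). If $X_i^B(y)=\{y\}$ for all $i<j$, there is $C\le B$ such that $X_j^C(y)$ is a singleton.

*Proof.* We may assume $B$ is sparse. Take a countable coded $\omega$-model $\mathcal M$ of $\mathsf{ACA}_0$ containing $B$ and $y$. Put $C_0=B$ and $m_0=0$.

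Given $C_s\in\mathcal M$ and $m_s$, choose $B_s\le C_s$ in $\mathcal M$ with $N_s(B_s)$ as small as possible. Apply Lemma 8 inside $\mathcal M$ to $B_s$, with $\ell=s$ and $m=m_s$. Alternative (i) contradicts the choice of $B_s$. We therefore obtain $C_{s+1}\le B_s$ in $\mathcal M$ and a finite $F_s\subseteq[B_s]_j$ such that
$$\text{every }z\in X_j^{C_{s+1}}(y)\text{ satisfies }wy\equiv_s wz\text{ for some }w\in F_s.\tag{8}$$
This condition is arithmetical, so it holds for all $z$, including those outside $\mathcal M$. Choose $m_{s+1}>m_s$ so that the words of $F_s$ use only blocks of $B_s$ with indices in $[m_s,m_{s+1})$.

At each step we take least indices in $\mathcal M$ and least numerical codes. The recursion is then arithmetical in the code of $\mathcal M$, so the whole sequence exists.

Let the $m$-th term of $B^*$ be the $m$-th term of $B_s$, where $m_s\le m<m_{s+1}$. By (S2), $B^*$ is a block sequence and $B^*\le B$. In particular it is sparse. By construction, $F_s\subseteq[B^*]_j$ for every $s$.

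A word of $[B^*]$ that uses only blocks of index at least $m_{s+1}$ belongs to $[C_{s+1}]$. Hence $X_j^{B^*}(y)\subseteq X_j^{C_{s+1}}(y)$ for every $s$. The words of $F_s$ have minimum at least $m_s\ge s$. So (8) shows that *every* point of $X_j^{B^*}(y)$ is $B^*$-proximal.

By Lemma 4(a), Lemma 5 and (L2), the set $X_j^{B^*}(y)$ contains a point that is strongly recurrent for $B^*$ and $j$. Apply Lemma 6(b) to $B^*$ and this point. ∎

*Proof of Theorem 1.* Define $x\in\Omega$ by setting $x(\langle i,e\rangle,w)=1$ exactly when $f_i(w)=e$. Since $(wx)(\langle i,e\rangle,\emptyset)=x(\langle i,e\rangle,w)$, it suffices by (L1) to find $C\le B$ such that every $X_j^C(x)$ is a singleton.

We arrange this successively for $j=1,\dots,k$. A limit set that is a singleton remains one on passing to $C'\le C$. For $j=1$, apply Proposition 9 with $y=x$.

Suppose $j\ge2$ and, after the previous steps, $X_{j-1}^B(x)=\{y\}$. By (L2), $X_i^B(y)=\{y\}$ for every $i<j$. Proposition 9 gives $C\le B$ and $z$ with $X_j^C(y)=\{z\}$. It remains to replace $y$ by $x$.

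Let $\theta=\varphi_a$ for some $a\in A_0$ in the Carlson setting, and let $\theta=T$ in the Gowers setting. Since $X_{j-1}^C(x)=\{y\}$, we can choose indices $p_0<q_0<p_1<q_1<\cdots$ such that
$$vux\equiv_n vy\tag{9}$$
whenever $v\in V_{p_n}(C)$ and $u\in[C]_{j-1}$ uses only blocks of index at least $q_n$. Define $C'\le C$ by
$$c'_n=c_{p_n}\,\theta(c_{q_n}).$$

Let $w\in[C']_j$, and let $\varphi(c'_n)$ be its last factor of level $j$. The word $\varphi(\theta(c_{q_n}))$ has level exactly $j-1$. Cutting $w$ immediately after $\varphi(c_{p_n})$ therefore gives $w=vu$ with $v,u$ as in (9). Moreover $v\in[C]_j$ and $\min v=\min w$. As $\min w\to\infty$, we have $n\to\infty$ and $vy\to z$. By (9), $wx\to z$. Thus $X_j^{C'}(x)=\{z\}$.

Each level uses one $\omega$-jump, followed by arithmetical constructions. So the final sequence is arithmetical in the $(\omega\cdot k)$-th jump of the instance.

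The only inductions on non-arithmetical formulas are the induction on $j$ just given and the inductions on $m\le j$ in the Gowers case of Lemma 5. For standard $k$ they are carried out in the metatheory. For variable $k$ they are instances of the full induction scheme. Every such instance also holds in the model $\mathcal M$ of Proposition 9, because its relativization to $\mathcal M$ is arithmetical in the code of $\mathcal M$. This proves the last assertion of the theorem. ∎

## 6. Proof of Theorem 2

(a) We use induction on $d$ in the metatheory. The case $d=1$ follows from Theorem 1.

For $d>1$, let $f$ be the colouring. Apply Theorem 1 to the colourings $w\mapsto f(\sigma,w)$, where $\sigma$ ranges over the increasing $(d-1)$-tuples from $[B]_k$. Give $w$ a fixed colour when $f(\sigma,w)$ is undefined. We obtain $C\le B$ and a finite colouring $f'$ such that, for each $\sigma$, we have $f(\sigma,w)=f'(\sigma)$ for almost all $w\in[C]_k$.

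Each $V_n(C)$ is finite. After passing to a subsequence, we may therefore assume that $f(\sigma,w)=f'(\sigma)$ whenever the terms of $\sigma$ are in $V_n(C)$ and $w\in[C]_k$ lies above $c_n$. By (S1), this equality then holds for every increasing $d$-tuple $(\sigma,w)$ from $[C]_k$. Apply the induction hypothesis to $f'$ and $C$.

(b) Use the Carlson setting with $A_m=A$ for all $m$. For a word $w$, let $\bar w$ be the string of its letters, read from left to right. For variable words $w_0<\dots<w_n$, put
$$\pi(w_0,\dots,w_n)=\bar w_0[x_0]\cdots\bar w_{n-1}[x_{n-1}]\,\rho,$$
where $\rho$ is the part of $\bar w_n$ before its first $\star$. This is an ordered $n$-variable word.

Given an instance $f$ of $\mathsf{OVW}^n$, apply (a) to $f\circ\pi$ to obtain $C$. Put
$$W=\bar c_0[x_0]\,\bar c_1[x_1]\cdots.$$

Let $u$ be an ordered $n$-variable word. Split the positions of the string $ux_n$ into consecutive intervals $I_0,\dots,I_n$ so that $I_t$ contains all occurrences of $x_t$. Let $w_t$ be the product, over $i\in I_t$, of $c_i$ when position $i$ carries $x_t$, and of $c_i[u(i)]$ otherwise. Then $w_0<\dots<w_n$ belong to $[C]_2$, and $\pi(w_0,\dots,w_n)=W[u]$. So all the strings $W[u]$ have the same colour. ∎

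## 7. Proof of Theorem 3

We use two published results from Simpson's book [16].

* Over $\mathsf{RCA}_0$, the open Ramsey theorem for infinite subsets of $\mathbb N$ is equivalent to $\mathsf{ATR}_0$ (§V.9).
* $\mathsf{ATR}_0$ proves that every set belongs to a countable coded $\omega$-model of $\Sigma^1_1\text{-}\mathsf{DC}_0$ (§VIII.4).

**The reversal.** Given an open set $P$ of infinite subsets of $\mathbb N$, let $O$ consist of the block sequences $C$ with $\{\min c_n:n\in\mathbb N\}\in P$. This set is open. Let $C$ be homogeneous for $O$. Every infinite subset of $\{\min c_n:n\in\mathbb N\}$ comes from a subsequence of $C$. So this set is homogeneous for $P$, and $\mathsf{ATR}_0$ follows.

**The proof in $\mathsf{ATR}_0$.** The reduction to a well-founded tree follows Avigad's proof of the open Ramsey theorem [2].

Let $S$ code $O$. We may assume that the empty sequence is not in $S$. Define spans and $\le$ for finite block sequences as for infinite ones. Let $\mathcal T$ be the tree of finite $\sigma\le B$ such that no $\tau\le\sigma$ belongs to $S$.

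If $C$ is a path through $\mathcal T$, then no $C'\le C$ belongs to $O$, and we are done. So assume $\mathcal T$ is well-founded.

Call a finite $\sigma\le B$ an *exit* if $\sigma\notin\mathcal T$ but all its proper initial segments are in $\mathcal T$. Every $C\le B$ has an exit as an initial segment. Give an exit colour 1 if it belongs to $S$, and colour 0 otherwise.

**Claim.** There is $C\le B$ such that all exits $\sigma\le C$ have the same colour.

Assume the claim for the moment. Since $C$ is not a path through $\mathcal T$, some $\tau\le C$ belongs to $S$. Choose one whose largest occupied position is least. Then $\tau\notin\mathcal T$, and all its proper initial segments are in $\mathcal T$ by this choice. So $\tau$ is an exit of colour 1. Hence all exits $\le C$ belong to $S$, and every $C'\le C$ belongs to $O$.

*Proof of the claim.* Take a countable coded $\omega$-model $\mathcal M$ of $\Sigma^1_1\text{-}\mathsf{DC}_0$ containing the data. Dependent choice applied to the Turing jump shows that $\mathcal M$ satisfies $\mathsf{ACA}_0^+$. It also satisfies every instance of induction. So Theorem 1 holds in $\mathcal M$, for all $k$.

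Let $\sigma$ be a node of $\mathcal T$ or an exit. Say that $C$ *decides $\sigma$ with colour $e$* if every exit obtained from $\sigma$ by appending zero or more words of $[C]_k$ has colour $e$. We prove:

> $(*_\sigma)$ For every $C\le B$ in $\mathcal M$, some $C'\le C$ in $\mathcal M$ decides $\sigma$.

This statement is arithmetical in the code of $\mathcal M$, so we may use induction along $\mathcal T$. It is trivial for exits.

Let $\sigma\in\mathcal T$, and fix $C\le B$ in $\mathcal M$. Enumerate as $w_0,w_1,\dots$ the words of $[B]_k$ above all terms of $\sigma$. Each $\sigma^\frown w_s$ is a node of $\mathcal T$ or an exit. By the induction hypothesis and dependent choice, $\mathcal M$ contains a sequence $C\ge C_0\ge C_1\ge\cdots$ and a function $e$ such that $C_s$ decides $\sigma^\frown w_s$ with colour $e(w_s)$.

Define $C^*\le C$ in $\mathcal M$ as follows. Let $c_0^*$ be a term of $C$ above all terms of $\sigma$. Given $c_0^*,\dots,c_n^*$, choose $s_n$ larger than all earlier $s_i$ and larger than every $s$ with $w_s\in V_n(C^*)$. Let $c_{n+1}^*$ be a term of $C_{s_n}$ that lies above $c_n^*$ and has index at least $n+1$. By (S1) and (S2), every word of $[C^*]$ above $c_n^*$ belongs to $[C_{s_n}]$.

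By Theorem 1 in $\mathcal M$, choose $C'\le C^*$ such that $e$ is constant on $[C']_k$. Consider an exit $\sigma^\frown w_s{}^\frown\tau$ whose appended terms are in $[C']_k$. Let $c_n^*$ be the last block of $C^*$ used by $w_s$. The terms of $\tau$ lie above $c_n^*$, so they belong to $[C_{s_n}]\subseteq[C_s]$. The exit therefore has colour $e(w_s)$. Thus $C'$ decides $\sigma$.

This proves $(*_\sigma)$. The claim is the case of the empty sequence. ∎
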